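\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\um}{\underline{m}}
\newcommand{\cv}{\vec{c}}
\newcommand{\dv}{\vec{d}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\In}{I_{n}^{\bullet}}
\newcommand{\Pn}{\Pi_{n}^{\bullet}}
\newcommand{\Cn}{C_{n}^{\bullet}}

\begin{document}

\title{Barred words and the M\"obius function of restricted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Readdy expressed the M\"obius function of a filter of set
partitions, restricted by type, through descent statistics and the
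M\"obius function of a filter of compositions. We show that the two sides
of their formula are one signed count of barred permutations, grouped in
two ways. Barred words also settle the knapsack case: inserting or deleting
a single bar takes the place of the topological argument.
\end{abstract}

\section{Introduction}

Sylvester~\cite{Sylvester} found the tangent numbers in the M\"obius function
of the poset of partitions with even blocks. For blocks of size divisible
by~$r$, Stanley~\cite{Stanley_es} found the number of permutations with
descents at the multiples of~$r$. Ehrenborg and Readdy~\cite{ER} explained both
results by a formula valid for every filter defined by pointed type.
They also evaluated it for filters generated by a knapsack partition.
Ehrenborg and Jung~\cite{EJ} lifted the knapsack case to homology, and
Ehrenborg and Hedmark~\cite{EH} did so for the general formula. These two
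papers use poset fiber theorems together with discrete Morse theory or
Mayer--Vietoris sequences.

We reprove the results of~\cite{ER} from one observation: a list of blocks,
each written in increasing order, is a word with a bar at every descent and
possibly elsewhere. This device is classical. Barred permutations appear in
Gessel and Stanley~\cite{GS}, and they underlie the shelling of the Coxeter
complex~\cite{Bjorner} and of its subcomplexes in~\cite{EJ}.
Sagan~\cite{Sagan} uses sign-reversing involutions on ordered set partitions
in the $r$-divisible case. A version of our double count, with moments as
weights, is the cumulant formula of Arizmendi, Hasebe, Lehner and
Vargas~\cite{AHLV}; see Section~\ref{section_concluding}.

Theorem~\ref{theorem_main} is the main theorem of~\cite{ER}. The original
proof is already brief, and we keep its signed sum over ordered set
partitions. It reaches that sum by expanding the descent statistic into
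multinomial coefficients by inclusion--exclusion, exchanging and collapsing
the resulting double sum, and then reinterpreting the coefficients.
We need none of these steps, since the M\"obius function of the composition
filter appears directly as the contribution of one permutation.
The saving is larger for knapsack partitions, treated in
Theorems~\ref{theorem_M} and~\ref{theorem_knapsack}. There the original proof
uses a vanishing theorem for lattices, the face lattice of the permutahedron
and the M\"obius function of a triangulated ball. We replace all three by a
cancellation in pairs.

\section{Pointed partitions, compositions and barred words}

Let $n \geq 0$ and $[n] = \{1,\ldots,n\}$. We use the three posets of~\cite{ER}.

A \emph{pointed integer partition} of $n$ is a multiset
$\{\lambda,\um\} = \{\lambda_1,\ldots,\lambda_p,\um\}$ with sum $n$, where the
$\lambda_i$ are positive integers and the marked part $m$ is a non-negative
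integer. They form a poset $\In$. One moves up by replacing two parts with
their sum, which is marked if one of the summands was.

Let $\Pn$ be the lattice of partitions of $[n+1]$, ordered by refinement, and
write $|\pi|$ for the number of blocks of $\pi$. The \emph{type} of $\pi$ is
$\{\lambda,\um\}$, where the block containing $n+1$ has size $m+1$ and
$\lambda$ records the sizes of the other blocks. Deleting $n+1$ gives the
pointed set partitions of~\cite{ER}.

A \emph{pointed composition} of $n$ is a list
$\cv = (c_1,\ldots,c_{k-1},\underline{c_k})$ of integers with sum $n$, where
$c_k \geq 0$ and the other entries are positive. Put $|\cv\,| = k$.
Forgetting the order of the entries gives the \emph{type} of $\cv$.
In the poset $\Cn$ of pointed compositions one moves up by adding adjacent
entries. The partial sums
\[
  S(\cv\,) = \{c_1,\ c_1+c_2,\ \ldots,\ c_1+\cdots+c_{k-1}\}
\]
identify $\Cn$ with the subsets of $[n]$ under reverse inclusion. Thus the
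rank difference $\rho(\cv,\ho)$ is $|\cv\,|-1$, and
$\mu(\dv,\cv\,) = (-1)^{|\dv\,|-|\cv\,|}$ for $\dv \leq \cv$.

\begin{definition}
Let $M$ be a finite multiset of totally ordered letters whose largest letter
$z$ occurs once. A \emph{word} on $M$ is an arrangement of $M$ ending in $z$.
The gap between two adjacent letters is a \emph{descent} if the left letter is
strictly larger. A \emph{barred word} is a word with a chosen set of gaps
containing all its descents. Bars placed in these gaps cut the word into
\emph{blocks}.
\end{definition}

\begin{lemma}
\label{lemma_sort}
Reading off the blocks is a bijection from the barred words on $M$ to the
lists $(B_1,\ldots,B_k)$ of non-empty multisets with multiset union $M$ and
with $z \in B_k$.
\end{lemma}

\begin{proof}
All descents are barred exactly when every block is weakly increasing.
Hence the inverse map sorts each $B_i$ and concatenates the results.
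\end{proof}

The words on $[n+1]$ are the permutations $\tau \in \Sym_n$ with $n+1$
appended. Number the gaps $1,\ldots,n$, and let $D(\tau) \in \Cn$ be the
composition for which $S(D(\tau))$ is the set of descents of this word.
As in~\cite[Section~2]{ER}, let $\beta(\cv\,)$ be the number of $\tau$ with
$D(\tau) = \cv$. A barred word on $[n+1]$, or \emph{barred permutation},
is then a pair $(\tau,\dv\,)$ with $\dv \leq D(\tau)$, the bars standing at
$S(\dv\,)$. Its blocks form a partition in $\Pn$ of the same type as $\dv$.

\section{The M\"obius function of a filter}

A \emph{filter} of a finite poset $P$ is a subset $G$ that is closed upwards.
We take all filters to be non-empty, and $G \cup \{\hz\}$ denotes $G$ with a
new minimal element. Intervals of $G$ are intervals of $P$, so the recursion
defining the M\"obius function reads
\begin{equation}
\label{equation_recursion}
  \mu_{G \cup \{\hz\}}(\hz,y) \;=\; - \sum_{x \in G,\ x \leq y} \mu_P(x,y)
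  \qquad \text{for } y \in G .
\end{equation}
For a filter $F$ of $\In$, let $\Pn(F)$ and $\Cn(F)$ consist of the elements
of $\Pn$ and $\Cn$ with type in~$F$. Both are filters, since taking the type
preserves order.

\begin{theorem}[{\cite[Theorem~3.1]{ER}}]
\label{theorem_main}
For every filter $F$ of $\In$,
\[
  \mu\bigl(\Pn(F) \cup \{\hz\}\bigr)
  \;=\;
  \sum_{\cv \in \Cn(F)}
     (-1)^{\rho(\cv,\ho)} \cdot
     \mu_{\Cn(F) \cup \{\hz\}}(\hz,\cv\,) \cdot \beta(\cv\,) .
\]
\end{theorem}

\begin{proof}
Give a barred permutation with $k$ blocks the sign $(-1)^k$, and add the signs
of all barred permutations with type in $F$.

Group them by their set of blocks. By Lemma~\ref{lemma_sort}, a partition
$\pi \in \Pn(F)$ occurs $(|\pi|-1)!$ times, so it contributes
$(-1)^{|\pi|} (|\pi|-1)! = -\mu(\pi,\ho)$.
By~\eqref{equation_recursion} the total is the left-hand side.

Group them instead by their permutation $\tau$, and let $\cv = D(\tau)$.
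Since $\Cn(F)$ is a filter, $\tau$~occurs only if $\cv \in \Cn(F)$.
By~\eqref{equation_recursion} it then contributes
\[
  \sum_{\dv \in \Cn(F),\ \dv \leq \cv} (-1)^{|\dv\,|}
  \;=\; (-1)^{|\cv\,|-1} \cdot \mu_{\Cn(F) \cup \{\hz\}}(\hz,\cv\,) .
\]
There are $\beta(\cv\,)$ such $\tau$, so the total is the right-hand side.
\end{proof}

The textbook value $\mu(\pi,\ho) = (-1)^{|\pi|-1}(|\pi|-1)!$ was used here, as
it is in~\cite{ER}. It too can be read from the bars. For $j \geq 2$ the last
gap of a word on $[j]$ is never a descent, so inserting or deleting a bar
there cancels all barred words on $[j]$ in pairs. Hence
$(-1)^{|\sigma|-1}(|\sigma|-1)!$ sums to zero over the partitions $\sigma$ of
a $j$-element set. Taking this set to be the blocks of $\pi < \ho$ gives the
recursion that defines $\mu(\pi,\ho)$.

\begin{example}
Let $n=3$ and let $F$ be generated by $\{1,1,\underline{1}\}$. Then
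$\Pi_3^{\bullet}(F)$ consists of the partitions of $[4]$ in which $4$ is not
a singleton. The barred permutations are
\[
\begin{array}{c|ccc|r}
 \text{word} & \text{sign } - & \text{sign } + & \text{sign } - & \text{sum} \\
 \hline
 1234 & 1234 & 1|234,\ \ 12|34 & 1|2|34 & 0 \\
 1324 &      & 13|24           & 1|3|24 & 0 \\
 2134 &      & 2|134           & 2|1|34 & 0 \\
 2314 &      & 23|14           & 2|3|14 & 0 \\
 3124 &      & 3|124           & 3|1|24 & 0 \\
 3214 &      &                 & 3|2|14 & -1
\end{array}
\]
Each partition $\pi$ appears $|\mu(\pi,\ho)|$ times in the table. The row of
$\tau$ is a copy of the part of $C_3^{\bullet}(F)$ weakly below $D(\tau)$.
Either grouping gives the M\"obius function $-1$.
\end{example}

The proof does not need the filter to be defined by type. For any filter $G$
of $\Pn$, let $G_\tau$ be the set of $\dv \in \Cn$ such that cutting the word
of $\tau$ at $S(\dv\,)$ gives a partition in $G$. Removing a cut merges two
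blocks, so $G_\tau$ is a filter. The same two groupings, with $G$ and $G_\tau$
in place of $\Pn(F)$ and $\Cn(F)$, give the following.

\begin{corollary}
For every filter $G$ of $\Pn$,
\[
  \mu\bigl(G \cup \{\hz\}\bigr)
  \;=\;
  \sum_{\tau \in \Sym_n,\ D(\tau) \in G_\tau}
     (-1)^{|D(\tau)|-1} \cdot \mu_{G_\tau \cup \{\hz\}}\bigl(\hz,D(\tau)\bigr) .
\]
\end{corollary}

\section{Filters generated by a knapsack partition}

An integer partition $\lambda$ is a \emph{knapsack partition} if different
sub-multisets of $\lambda$ have different sums~\cite{ER}. As noted
in~\cite{EJ}, the notion also occurs in Kozlov's work~\cite{Kozlov}.
Throughout this section $\lambda$ is a knapsack partition with $p$ parts, and
$F$ is the filter of $\In$ generated by $\{\lambda,\um\}$.

Regard $M = \{\lambda,\um\}$ as a multiset of $p+1$ letters. Order the parts of
$\lambda$ as usual, and declare $\um$ to be the largest letter, whatever its
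value. A composition $\cv$ with $k$ entries lies in $\Cn(F)$ exactly when $M$
splits into a list $(B_1,\ldots,B_k)$ with $\um \in B_k$ in which $B_i$ has
sum~$c_i$. The knapsack property makes this list unique. Consequently, adding
two adjacent entries of $\cv$ merges the two corresponding blocks, and
Lemma~\ref{lemma_sort} identifies $\Cn(F)$ with the barred words on $M$.

Let $V$ be the set of $\cv \in \Cn(F)$ for which $B_k = \{\um\}$ and no $B_i$
has a repeated letter.

\begin{theorem}[{\cite[Theorem~4.4]{ER}}]
\label{theorem_M}
If $\cv \in \Cn(F)$ has $k$ entries, then
$\mu_{\Cn(F) \cup \{\hz\}}(\hz,\cv\,)$ equals $(-1)^{p-k}$ for $\cv \in V$
and equals $0$ for $\cv \notin V$.
\end{theorem}

\begin{proof}
By~\eqref{equation_recursion}, we must add the signs $(-1)^{|\dv\,|-k+1}$ over
all $\dv \leq \cv$ in $\Cn(F)$. As barred words, these $\dv$ arise as follows.
Choose a word $u = u_1 u_2 \cdots u_k$ on $M$ in which the factor $u_i$ is an
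arrangement of $B_i$. Put bars between the factors and at the descents.
Every remaining gap may be barred or not.

If $u$ has a remaining gap, then inserting or deleting a bar in the first such
gap cancels the terms of $u$ in pairs. There is no remaining gap exactly when
every $u_i$ is strictly decreasing. Since $u_k$ ends in the largest letter,
such a word $u$ exists if and only if $\cv \in V$, and it is then unique.
All its gaps are barred, so $|\dv\,| = p+1$ and its sign is $(-1)^{p-k}$.
\end{proof}

\begin{example}
Take $\lambda = \{1,1,4\}$ and omit the last block $\{\um\}$ from the notation.
The barred words weakly below $(6,\um)$, grouped by word, are
\[
  \{114,\ \ 1|14,\ \ 11|4,\ \ 1|1|4\}, \qquad
  \{14|1,\ \ 1|4|1\}, \qquad
  \{4|11,\ \ 4|1|1\} .
\]
Each group cancels, so the M\"obius function is $0$. Weakly below $(5,1,\um)$
the groups are $\{14|1,\ 1|4|1\}$ and $\{4|1|1\}$, so the M\"obius function
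is $1$.
\end{example}

Substituting Theorem~\ref{theorem_M} into Theorem~\ref{theorem_main}, each
$\cv \in V$ receives the sign $(-1)^{k-1}(-1)^{p-k} = (-1)^{p-1}$.
This proves the explicit formula.

\begin{theorem}[{\cite[Theorem~4.5]{ER}}]
\label{theorem_knapsack}
For the filter $F$ generated by $\{\lambda,\um\}$, where $\lambda$ is a
knapsack partition with $p$ parts,
\[
  \mu\bigl(\Pn(F) \cup \{\hz\}\bigr)
  \;=\; (-1)^{p-1} \cdot \sum_{\cv \in V} \beta(\cv\,) .
\]
\end{theorem}

When all parts of $\lambda$ equal $r$, the only member of $V$ is
$(r,\ldots,r,\um)$. The choice $m = r-1$ then gives Stanley's
theorem~\cite{Stanley_es}, and $r=2$, $m=1$ gives Sylvester's.

\section{Concluding remarks}
\label{section_concluding}

In the proof of Theorem~\ref{theorem_main} we weighted each barred permutation
by the indicator function of the filter at its set of blocks. Any function of
the set of blocks may serve as the weight. If one takes the product of the
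joint moments of the blocks, the first grouping gives a classical cumulant and
the second gives Boolean cumulants along the runs of $\tau$, both up to sign.
After reversing and complementing the permutations, this is the identity
of~\cite[Theorem~1.5 and Corollary~1.6]{AHLV}.

Our argument gives only the M\"obius function. For the homology groups and
the action of the symmetric group we refer to~\cite{EJ,EH}. Can those results
be obtained as quickly from barred words? It would also be interesting to know
whether barred words with colored letters give an analogue of
Theorem~\ref{theorem_main} for Dowling lattices.

\end{document}
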